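\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ms}[1]{{\mathscr #1}}

\title[The scaling limit of condensing zero-range processes]
{A short proof of the convergence of condensing zero-range processes
to a dimension-decaying diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltr\'an, Choi and Landim showed that critical and super-critical
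condensing zero-range processes on a finite set, rescaled diffusively,
converge to the unique solution of a martingale problem on the simplex,
and that this solution never leaves a face it has reached. We give a
short, self-contained proof of their theorem, in the same generality.

The argument stays in the original domain of the martingale problem.
One explicit family of test functions, written as products in
coordinates given by the Green function of the underlying Markov chain,
yields absorption, uniqueness, tightness and the identification of the
limit.
\end{abstract}

\maketitle

\section{Introduction}

Condensing zero-range processes are among the basic examples in the
theory of metastability. Particles jump between the sites of a finite
set $S$ and leave crowded sites more slowly, so that in equilibrium
almost all of them share one site \cite{E00, GSS, BL12}. If a site with
$n$ particles emits them at a rate close to $1+b/n$, and there are $N$
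particles in all, this condensate moves at times of order $N^{1+b}$ in
the super-critical case $b>1$ \cite{BL12, L14, S19}. In the critical
case $b=1$, for symmetric dynamics, it moves at times of order
$N^2\log N$ \cite{LMS}.

The condensate is formed much earlier. After a deterministic phase
which lasts a time of order $N$ \cite{ABCJ}, the sites that are still
macroscopically occupied compete for the mass during a time of order
$N^2$. Beltr\'an, Jara and Landim \cite{BJL} identified the limit of the
fractions of particles on this scale for $b>1$. It is a diffusion on the
simplex, with a drift of order $1/x_i$ near the face $\{x_i=0\}$, whose
coordinates remain equal to zero once they vanish. Beltr\'an, Choi and
Landim \cite{BCL} reported a flaw in the superharmonic function of
\cite{BJL}, repaired it, and proved the theorem for all $b\ge 1$. We know
of no other proof in this generality.

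The difficulty lies in the domain of the generator. A test function has
to satisfy an oblique boundary condition on each face $\{x_i=0\}$, and
these conditions interact where the faces meet. The proof in \cite{BCL}
starts from homogeneous functions $J_A$, constructed in
\cite[Section 8]{BJL}, which replace the distance to a face. It
introduces a larger domain and shows, by approximating its elements one
face at a time, that every solution also solves the larger martingale
problem. Absorption follows by building superharmonic functions in the
larger domain. The remaining steps are taken from
\cite[Sections 6 and 7]{BJL}: uniqueness goes through a further
martingale problem, with discontinuous test functions, and convergence
through a replacement lemma.

In this article, we show that these constructions can be avoided. The
proof rests on three observations.

First, there are linear coordinates in which the oblique directions are
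coordinate directions. In them, a product of one-dimensional cutoffs
satisfies the boundary conditions (Lemma \ref{lem:cutoff}). A smooth
function supported inside a face can therefore be extended to an element
of the original domain by a one-line formula.

Second, no estimate on this extension is needed. We use it only for a
face which is maximal among those visited by the process, and then the
path never meets the region where the cutoff varies. All limits are
taken inside that face, where the monomial $\prod_i x_i^{1+b}$ is
superharmonic without any correction or localization (Lemma
\ref{lem:super} and Proposition \ref{prop:stay}).

Third, the same test functions separate points, so that the domain is a
dense algebra. This gives tightness. It also provides a corrector of
order $1/N$ which removes the contribution of the nearly empty sites to
the discrete generator (Lemma \ref{lem:corrector}).

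Several ingredients are borrowed. The general plan, the projection
$\gamma_B$ and Lemma \ref{lem:trace} come from \cite{BJL}. Multiplying
$f\circ\gamma_B$ by a cutoff, and proving absorption with products of
coordinates, from larger faces to smaller ones, are ideas of
\cite{BJL, BCL}. Our monomial is the leading term of the function in
\cite[Lemma 7.1]{BCL}. The geometry of the boundary conditions is that
of reflected Brownian motion in an orthant \cite{HR}, where inverting
the reflection matrix is a familiar device; see \cite{KR} for martingale
characterizations of obliquely reflected diffusions. The corrector is an
instance of the perturbed test function method \cite{K73}. No result of
\cite{BJL} or \cite{BCL} is assumed below. Apart from elementary
stochastic calculus, we rely only on the Stone--Weierstrass theorem,
Aldous' tightness criterion, and standard facts on path spaces which are
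stated where they are used.

\section{Model and Main Results}
\label{sec:model}

We follow the notation of \cite{BCL}. Let $S$ be a finite set,
$|S|\ge 2$, and let $r(i,j)$ be the jump rates of an irreducible Markov
chain on $S$, with $r(i,i)=0$. Write $\lambda_i=\sum_j r(i,j)$, and let
$(m_i)_{i\in S}$ be the stationary distribution. Reversibility is not
assumed. With $(\bs e_i)_{i\in S}$ the canonical basis of $\bb R^S$, set
$\bs 1=\sum_i \bs e_i$ and
\begin{equation}
\label{eq:v}
\bs v_i := \sum_{j\in S} r(i,j)\,(\bs e_j-\bs e_i),
\qquad\text{so that}\qquad \sum_{i\in S} m_i\,\bs v_i=\bs 0 .
\end{equation}
Let $\Sigma=\{x\in\bb R_+^S:\sum_i x_i=1\}$ and
$\Sigma_N=\{x\in\Sigma: Nx\in\bb N^S\}$, where $\bb N=\{0,1,\dots\}$.

\subsection*{Condensing zero-range process}

Fix $b\ge1$ and rates $g_i\colon\bb N\to\bb R_+$, $i\in S$, with
$g_i(0)=0$, $g_i(n)>0$ for $n\ge1$, and
\begin{equation}
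\label{eq:g}
\lim_{n\to\infty} n\Big(\frac{g_i(n)}{m_i}-1\Big)=b .
\end{equation}
In the zero-range process, a site $i$ holding $n$ particles sends one of
them to $j$ at rate $g_i(n)\,r(i,j)$. Take $N$ particles, divide the
occupation numbers by $N$ and speed up time by $N^2$. The result is the
Markov chain on $\Sigma_N$ with generator
\[
(\mc L_N H)(x)=N^2\sum_{i:\,x_i>0}\ \sum_{j\in S} g_i(Nx_i)\,r(i,j)
\Big[H\Big(x+\frac{\bs e_j-\bs e_i}{N}\Big)-H(x)\Big].
\]
Its law on the Skorokhod space $D(\bb R_+,\Sigma)$, when it starts from
$x\in\Sigma_N$, is denoted by $\bb P^N_x$.

\subsection*{Martingale problem}

We write $\nabla_{\bs V}$ for the derivative in the direction $\bs V$,
and $\partial_i=\nabla_{\bs e_i}$. A vector $\bs V$ is \emph{tangent} if
$\bs V\cdot\bs 1=0$. Let $C^2(\Sigma)$ consist of the continuous
functions on $\Sigma$ which are $C^2$ in its relative interior, and whose
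first and second derivatives along tangent vectors extend continuously
to $\Sigma$. For $F\in C^2(\Sigma)$ and $i\in S$, set
\[
(Q_iF)(x):=\mathtt 1\{x_i>0\}\,\frac{(\nabla_{\bs v_i}F)(x)}{x_i},
\qquad
\Delta_iF:=\frac12\sum_{j\in S} r(i,j)\,\nabla^2_{\bs e_j-\bs e_i}F .
\]
The limiting generator and its domain are
\begin{equation}
\label{eq:L}
\begin{gathered}
\mf LF:=\sum_{i\in S} m_i\,\big(b\,Q_iF+\Delta_iF\big),\\
\mc D_S:=\big\{F\in C^2(\Sigma): Q_iF
\text{ is continuous on $\Sigma$ for all } i\in S\big\}.
\end{gathered}
\end{equation}
By the Leibniz rule, $\mc D_S$ is an algebra, and it contains the
constants. For $F\in\mc D_S$,
\begin{equation}
\label{eq:Q}
\nabla_{\bs v_i}F=x_i\,Q_iF \ \text{ on }\Sigma,
\qquad Q_iF=0\ \text{ on }\{x_i=0\},
\end{equation}
where the first identity extends from $\{x_i>0\}$ by continuity.

Let $X_t=(X_t(i))_{i\in S}$ be the coordinate process on path space, and
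let $\ms F_t=\sigma(X_s:s\le t)$.

\begin{definition}
A probability measure $\bb P$ on $C(\bb R_+,\Sigma)$ solves the
$(\mf L,\mc D_S)$-martingale problem if
\begin{equation}
\label{eq:mp}
F(X_t)-\int_0^t(\mf LF)(X_s)\,ds,\qquad t\ge0,
\end{equation}
is an $(\ms F_t)$-martingale under $\bb P$ for every $F\in\mc D_S$. We
then simply call $\bb P$ a \emph{solution}. It \emph{starts at} $x$ if
$\bb P[X_0=x]=1$.
\end{definition}

The following is the main theorem of \cite{BCL}.

\begin{theorem}
\label{thm:main}
For every $x\in\Sigma$, the $(\mf L,\mc D_S)$-martingale problem has
exactly one solution $\bb P_x$ starting at $x$. If $x^N\in\Sigma_N$ and
$x^N\to x$, then $\bb P^N_{x^N}$ converges weakly to $\bb P_x$ on
$D(\bb R_+,\Sigma)$, endowed with the Skorokhod topology.
\end{theorem}

\subsection*{A dimension-decaying diffusion}

The support of $x\in\Sigma$ is $\ms B(x):=\{i\in S:x_i>0\}$. To a
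nonempty set $B\subset S$ correspond the closed and open faces
\[
\Sigma_B:=\{x\in\Sigma:\ms B(x)\subset B\},\qquad
\mathring\Sigma_B:=\{x\in\Sigma:\ms B(x)=B\}.
\]
On the way to uniqueness we recover the absorption theorem of
\cite{BCL}.

\begin{theorem}
\label{thm:abs}
If $\bb P$ is a solution starting at a point of $\Sigma$, then
\[
\bb P\big[\,\ms B(X_t)\subset\ms B(X_s)
\text{ for all } 0\le s\le t\,\big]=1 .
\]
\end{theorem}

\noindent{\bf Organization:} Section \ref{sec:trace} contains the linear
algebra attached to a face, and Section \ref{sec:ext} the test
functions. Theorem \ref{thm:abs} is proved in Section \ref{sec:abs}, and
Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{The trace process}
\label{sec:trace}

In this section and the next, $B$ is a nonempty subset of $S$ and
$A=S\setminus B$. The cases $|B|=1$ and $B=S$ are allowed.

\subsection{The projection map}

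Let $\xi(t)$ be the chain on $S$ with rates $r$, let $\mathbf E_k$ be the
expectation when it starts from $k$, and let
$T_B=\inf\{t\ge0:\xi(t)\in B\}$. Define linear maps
$\gamma_B\colon\bb R^S\to\bb R^S$ and $y^B_j\colon\bb R^S\to\bb R$,
$j\in A$, by
\[
\gamma_B(\bs e_k):=\mathbf E_k\big[\bs e_{\xi(T_B)}\big],\qquad
y^B_j(\bs e_k):=\mathbf E_k\int_0^{T_B}\mathtt 1\{\xi(t)=j\}\,dt,
\qquad k\in S .
\]
These are the hitting distribution of $B$ and the Green function. The
map $\gamma_B$ sends $\Sigma$ into $\Sigma_B$ and fixes $\bs e_i$ for
$i\in B$. The function $y_j^B$ is nonnegative on $\Sigma$, vanishes on
$\Sigma_B$, and $y^B_j(\bs 1)>0$.

\begin{lemma}
\label{lem:linear}
For $j,k\in A$ and $x\in\bb R^S$,
\begin{gather}
\label{eq:dual}
\gamma_B(\bs v_k)=\bs 0,\qquad y^B_j(\bs v_k)=-\delta_{jk},\\
\label{eq:inverse}
x_j=\lambda_j\,y^B_j(x)-\sum_{l\in A} r(l,j)\,y^B_l(x).
\end{gather}
\end{lemma}

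\begin{proof}
Conditioning on the first jump from $k$ gives
\[
\lambda_k\,\gamma_B(\bs e_k)=\sum_{l\in S} r(k,l)\,\gamma_B(\bs e_l),
\qquad
\lambda_k\,y^B_j(\bs e_k)=\delta_{jk}+\sum_{l\in S} r(k,l)\,y^B_j(\bs e_l),
\]
which is \eqref{eq:dual}. For $x=\bs e_i$, the identity
\eqref{eq:inverse} is Dynkin's formula at time $T_B$, under
$\mathbf E_i$, for the indicator of $j$. The general case follows by
linearity.
\end{proof}

\subsection{The generator on a face}

For $i\in B$, let
\[
\bs v^B_i:=\gamma_B(\bs v_i)
=\sum_{k\in S}r(i,k)\,\gamma_B(\bs e_k)-\lambda_i\,\bs e_i .
\]
Since $\gamma_B(\bs e_k)\in\Sigma_B$, we may write
$\bs v_i^B=\sum_{j\in B\setminus\{i\}} r^B(i,j)(\bs e_j-\bs e_i)$ with
$r^B(i,j)\ge0$. The numbers $r^B(i,j)$ are the jump rates of the trace of
$\xi$ on $B$ \cite{BL10}, but only their sign will matter. On the open
set $O_B:=\{x\in\bb R^S:\min_{i\in B}x_i>0\}$, consider the operator
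\begin{equation}
\label{eq:LB}
\mf L^Bf:=\sum_{i\in B} m_i\Big(\frac{b}{x_i}-\partial_i\Big)
\nabla_{\bs v^B_i}f .
\end{equation}

\begin{lemma}
\label{lem:trace}
If $f\in C^\infty(\bb R^S)$, then $\mf L(f\circ\gamma_B)=\mf L^Bf$ on
$\mathring\Sigma_B$.
\end{lemma}

\begin{proof}
We have $(\partial_j-\partial_i)^2=(\partial_j^2-\partial_i^2)
-2\,\partial_i(\partial_j-\partial_i)$, and
$\sum_{i,j}m_i\,r(i,j)(\partial_j^2-\partial_i^2)=0$ because $m$ is
stationary. Hence, for $F\in C^\infty(\bb R^S)$,
\[
\mf LF=\sum_{i\in S}m_i\Big(\mathtt 1\{x_i>0\}\,\frac b{x_i}
-\partial_i\Big)\nabla_{\bs v_i}F\qquad\text{on }\Sigma .
\]
Take $F=f\circ\gamma_B$, so that
$\nabla_{\bs v_i}F=(\nabla_{\gamma_B(\bs v_i)}f)\circ\gamma_B$. By
\eqref{eq:dual}, the terms with $i\in A$ vanish identically. At
$x\in\mathring\Sigma_B$ the others are those of \eqref{eq:LB}, because
$\gamma_B$ fixes $x$ and the vectors $\bs e_i$, $i\in B$.
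\end{proof}

\section{A cutoff function and the extension map}
\label{sec:ext}

This section provides the test functions used in the rest of the
article. Fix a smooth function $\phi\colon\bb R\to[0,1]$ equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. For $x\in\Sigma$, write
$\|x\|_A=\sum_{j\in A}x_j$.

\begin{lemma}
\label{lem:cutoff}
For every $\kappa>0$ there exist $\chi\in C^\infty(\bb R^S)$ and
$\epsilon>0$ such that
\begin{enumerate}
\item $\chi=1$ on a neighborhood of $\Sigma_B$;
\item $\chi(x)=0$ if $x\in\Sigma$ and $\|x\|_A>\kappa$;
\item $(\nabla_{\bs v_j}\chi)(x)=0$ if $j\in A$ and $x_j<\epsilon/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\sum_{i\in S}\lambda_i$. For $\epsilon>0$, set
$\delta=\epsilon/(2\Lambda)$ and
\[
\chi(x):=\prod_{j\in A}\phi(w_j/\delta),\qquad\text{where}\quad
w_j:=y^B_j(x-\epsilon\bs 1).
\]
On $\Sigma_B$ we have $w_j=-\epsilon\,y_j^B(\bs 1)<0$, which gives (1).

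If $x\in\Sigma$ and $\chi(x)\ne0$, then $w_j<\delta$ for all $j\in A$. By
\eqref{eq:inverse},
\[
x_j\le\lambda_j\,y^B_j(x)\le
\lambda_j\big(\delta+\epsilon\,y^B_j(\bs 1)\big),\qquad j\in A .
\]
Thus (2) holds if $\epsilon$ is small enough.

Finally, for $j\in A$, by \eqref{eq:dual},
\[
(\nabla_{\bs v_j}\chi)(x)=-\frac1\delta\,\phi'(w_j/\delta)
\prod_{l\in A\setminus\{j\}}\phi(w_l/\delta).
\]
If this is not zero, then $w_j>0$, and $w_l<\delta$ for all $l\in A$.
Applying \eqref{eq:inverse} to the vector $x-\epsilon\bs 1$, we get
\[
x_j-\epsilon=\lambda_j\,w_j-\sum_{l\in A}r(l,j)\,w_l
\ge-\Lambda\delta=-\epsilon/2 .
\]
This proves (3).
\end{proof}

Let $\mc C_B$ be the set of functions $f\in C^\infty(\bb R^S)$ which
vanish on $\{x:\min_{i\in B}x_i<2\kappa\}$ for some
$\kappa=\kappa(f)>0$. For such $f$ we set $\mf L^Bf=0$ outside $O_B$. Let
\[
U_B:=\{x\in\Sigma:\ms B(x)\supsetneq B\}
\]
be the union of the open faces above $\mathring\Sigma_B$.

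\begin{proposition}
\label{prop:ext}
For every $f\in\mc C_B$ there exists $F\in\mc D_S$ such that $F=f$ and
$\mf LF=\mf L^Bf$ on $\Sigma\setminus U_B$. Consequently, if $\bb P$ is a
solution under which the path almost surely never visits $U_B$, then
\begin{equation}
\label{eq:mpB}
f(X_t)-\int_0^t(\mf L^Bf)(X_s)\,ds
\quad\text{is a $\bb P$-martingale for all } f\in\mc C_B .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be given by Lemma \ref{lem:cutoff} with $\kappa=\kappa(f)$,
and set
\[
F:=(f\circ\gamma_B)\,\chi .
\]
Let $i\in B$, and let $x\in\Sigma$ be such that $x_i<\kappa$. Either
$\chi(x)=0$, or $[\gamma_B(x)]_i\le x_i+\|x\|_A<2\kappa$. In both cases
$F(x)=0$. Hence $F$ and its tangential derivatives vanish on
$\{x\in\Sigma:x_i<\kappa\}$. For $j\in A$, \eqref{eq:dual} gives
$\nabla_{\bs v_j}F=(f\circ\gamma_B)\,\nabla_{\bs v_j}\chi$, which
vanishes when $x_j<\epsilon/2$. So, for every $i\in S$, the function
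$Q_iF$ vanishes near $\{x_i=0\}$, and $F\in\mc D_S$.

Let $x\in\Sigma\setminus U_B$. If $x_i=0$ for some $i\in B$, then $F$,
$\mf LF$, $f$ and $\mf L^Bf$ all vanish at $x$. Otherwise
$x\in\mathring\Sigma_B$. Then $F=f\circ\gamma_B$ near $x$, so that
$F(x)=f(x)$ and, by Lemma \ref{lem:trace},
$(\mf LF)(x)=(\mf L^Bf)(x)$. The last assertion follows from
\eqref{eq:mp}.
\end{proof}

\begin{corollary}
\label{cor:dense}
The algebra $\mc D_S$ is dense in $C(\Sigma)$ for the uniform norm.
\end{corollary}

\begin{proof}
By the Stone--Weierstrass theorem, it suffices to separate two distinct
points $x,x'\in\Sigma$. We may assume that $|\ms B(x')|\le|\ms B(x)|$.
Take $B=\ms B(x)$, so that neither point lies in $U_B$. Apply
Proposition \ref{prop:ext} to a bump function $f\in\mc C_B$ with
$f(x)=1$ and $f(x')=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:abs}}
\label{sec:abs}

We first show that coordinates which are initially zero remain zero. We
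then restart the process at the time a coordinate vanishes.

\subsection{A superharmonic function}

For a nonempty set $B\subset S$, let
\[
h_B(x):=\prod_{i\in B}x_i^{1+b}.
\]
The operator $b/x_i-\partial_i$ sends $x_i^b$ to $0$ and $x_i^{1+b}$ to
$-x_i^b$. Hence, for $i,j\in B$, it sends $\partial_jh_B$ to $0$ if
$j=i$, and to $-(1+b)\,h_B/(x_ix_j)$ if $j\neq i$. By \eqref{eq:LB},
\begin{equation}
\label{eq:super}
\mf L^Bh_B=-(1+b)\,h_B\sum_{i,j\in B,\ i\ne j}
\frac{m_i\,r^B(i,j)}{x_i\,x_j}\le0\qquad\text{on }O_B .
\end{equation}

\begin{lemma}
\label{lem:super}
There exist $f_n\in\mc C_B$, $n\ge1$, such that $f_n$ and $\mf L^Bf_n$
are bounded on $\Sigma$ uniformly in $n$ and, for every $x\in\Sigma$,
\[
\lim_{n\to\infty}f_n(x)=h_B(x),\qquad
\lim_{n\to\infty}(\mf L^Bf_n)(x)\le0 .
\]
\end{lemma}

\begin{proof}
Let $f_n(x)=\prod_{i\in B}\psi_n(x_i)$, where
$\psi_n(s)=|s|^{1+b}\,\phi(2-ns)$. The function $\psi_n$ is smooth,
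vanishes for $s\le1/n$, and equals $s^{1+b}$ for $s\ge2/n$. If
$x\in\Sigma\cap O_B$, then $f_n=h_B$ near $x$ for all large $n$. If
$x\in\Sigma\setminus O_B$, then $f_n$, $\mf L^Bf_n$ and $h_B$ vanish at
$x$. With \eqref{eq:super}, this gives both limits.

The derivatives of $s\mapsto\phi(2-ns)$ vanish unless $1\le ns\le2$. So
there is a constant $C_0\ge1$, independent of $n$, such that
$|\psi_n^{(k)}(s)|\le C_0\,s^{1+b-k}$ for $s>0$ and $k=1,2$. As $b\ge1$,
\begin{equation}
\label{eq:psi}
0\le\psi_n(s)\le s,\qquad|\psi_n'(s)|\le C_0\,s,\qquad
|\psi_n''(s)|\le C_0,\qquad 0\le s\le1 .
\end{equation}
Therefore, on $\Sigma$, we have $0\le f_n\le1$,
$|\partial_jf_n|\le C_0\,x_i$ and $|\partial_i\partial_jf_n|\le C_0^2$
for all $i,j\in B$. These bounds control every term of \eqref{eq:LB}.
\end{proof}

\subsection{Absorption at the boundary}

\begin{proposition}
\label{prop:stay}
If $\bb P$ is a solution starting at $x$, then
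\[
\bb P\big[\,\ms B(X_t)\subset\ms B(x)\text{ for all }t\ge0\,\big]=1 .
\]
\end{proposition}

\begin{proof}
Call a nonempty set $B\subset S$ \emph{charged} if
$\bb P[\,\ms B(X_t)\supset B\text{ for some }t\ge0\,]>0$. It suffices to
show that every charged set is contained in $\ms B(x)$, and we need only
consider a charged set $B$ which is maximal for inclusion.

By maximality, the path almost surely never visits $U_B$. Apply
\eqref{eq:mpB} to the functions $f_n$ of Lemma \ref{lem:super}, take
expectations, and let $n\to\infty$. By bounded convergence,
\[
\bb E[h_B(X_t)]\le h_B(x),\qquad t\ge0 .
\]
Suppose that $B\not\subset\ms B(x)$. Then $h_B(x)=0$. So, almost surely,
$h_B(X_t)=0$ for all rational $t$, and by continuity for all $t$. This
is impossible, since $B$ is charged.
\end{proof}

To restart the process we use the following facts
\cite[Theorem 1.2.10, Lemma 1.3.3 and Theorem 1.3.4]{SV}. Let $\tau$ be
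an $(\ms F_t)$-stopping time on $C(\bb R_+,\Sigma)$. Then $\ms F_\tau$ is
generated by the stopped path $X_{\cdot\wedge\tau}$, and every
probability measure $\bb P$ has a regular conditional distribution
$(\bb Q_\omega)$ given $\ms F_\tau$. If $M$ is a continuous
$\bb P$-martingale, bounded on bounded time intervals, then
$M_t-M_{t\wedge\tau}$ is a $\bb Q_\omega$-martingale for all $\omega$
outside a $\bb P$-null set of $\ms F_\tau$. When $\tau(\omega)<\infty$,
we write $\bb P^\tau_\omega$ for the law of
$(X_{\tau(\omega)+t})_{t\ge0}$ under $\bb Q_\omega$.

\begin{lemma}
\label{lem:restart}
Let $\bb P$ be a solution and $\tau$ a stopping time. For all
$\omega\in\{\tau<\infty\}$ outside a $\bb P$-null set of $\ms F_\tau$,
the measure $\bb P^\tau_\omega$ is a solution starting at
$X_\tau(\omega)$.
\end{lemma}

\begin{proof}
The set $\{(F,\mf LF):F\in\mc D_S\}$ is a subset of the separable space
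$C(\Sigma)\times C(\Sigma)$, so it has a countable dense subset. Apply
the facts above to the corresponding martingales \eqref{eq:mp}. The
martingale property extends to all $F\in\mc D_S$ by uniform
approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Fix $i\in S$ and let $\tau=\inf\{t\ge0:X_t(i)=0\}$. By Lemma
\ref{lem:restart} and Proposition \ref{prop:stay}, almost surely on
$\{\tau<\infty\}$ we have $X_t(i)=0$ for all $t\ge\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We prove that the laws of the zero-range processes are tight, that their
limit points are solutions, and that a solution is determined by its
starting point.

\subsection*{Existence of a solution}

In general $\mc L_NF$ does not converge uniformly to $\mf LF$, because
$g_i(Nx_i)$ is not close to $m_i$ when site $i$ is nearly empty. The
next two lemmas show that a perturbation of $F$ of order $1/N$ makes the
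error as small as we wish. Let $d_i(n):=g_i(n)-m_i$. By \eqref{eq:g},
\begin{equation}
\label{eq:d}
d_i(n)\to0\quad\text{and}\quad n\,d_i(n)-b\,m_i\to0
\quad\text{as }n\to\infty .
\end{equation}

\begin{lemma}
\label{lem:gen}
For all $F\in\mc D_S$ and $G\in C^2(\Sigma)$,
\[
\limsup_{N\to\infty}\ \max_{\Sigma_N}
\big|\mc L_N(F+G/N)-\mf LF\big|
\le\sum_{i\in S}\|d_i\|_\infty\,
\max_{\Sigma\cap\{x_i=0\}}\big|\Delta_iF+\nabla_{\bs v_i}G\big| .
\]
\end{lemma}

\begin{proof}
Below, $o(1)$ is uniform over $x\in\Sigma_N$. Since the rates are bounded
and $g_i(0)=0$, Taylor's formula gives, for $H\in C^2(\Sigma)$,
\begin{align*}
\mc L_NH&=\sum_{i\in S}g_i(Nx_i)\,
\big\{N\,\nabla_{\bs v_i}H+\Delta_iH\big\}+o(1)\\
&=\sum_{i\in S}\big\{N\,d_i(Nx_i)\,\nabla_{\bs v_i}H
+g_i(Nx_i)\,\Delta_iH\big\}+o(1),
\end{align*}
where the second line uses \eqref{eq:v}. Apply this to $F$ and to $G$.
By \eqref{eq:Q},
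\begin{align*}
\mc L_N(F+G/N)-\mf LF
&=\sum_{i\in S}\big\{Nx_i\,d_i(Nx_i)-b\,m_i\big\}\,Q_iF\\
&\quad+\sum_{i\in S}d_i(Nx_i)\,
\big\{\Delta_iF+\nabla_{\bs v_i}G\big\}+o(1).
\end{align*}
By \eqref{eq:d}, each summand has the form $\alpha(Nx_i)\,u(x)$, where
$\alpha(n)\to0$ and $u\in C(\Sigma)$. Treating $x_i\le N^{-1/2}$ and
$x_i>N^{-1/2}$ separately, we see that
\[
\limsup_{N\to\infty}\ \max_{x\in\Sigma_N}|\alpha(Nx_i)\,u(x)|
\le\|\alpha\|_\infty\max_{\Sigma\cap\{x_i=0\}}|u| .
\]
Since $Q_iF=0$ on $\{x_i=0\}$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:corrector}
Given $u_j\in C(\Sigma)$, $j\in S$, and $\epsilon>0$, there exists
$G\in C^2(\Sigma)$ such that $|u_j+\nabla_{\bs v_j}G|\le\epsilon$ on
$\Sigma\cap\{x_j=0\}$ for every $j\in S$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By Corollary \ref{cor:dense}, for $i\neq k$ there is
$H_{ik}\in\mc D_S$ such that $|H_{ik}(x)-x_k\,u_i(x)|\le\delta$ on
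$\Sigma$. Using the linear functions of Section \ref{sec:trace} with
$B=\{k\}$, set
\[
G(x):=\sum_{k\in S}\sum_{i\ne k}y_i^{\{k\}}(x)\,H_{ik}(x).
\]
Let $x\in\Sigma$ be such that $x_j=0$. By \eqref{eq:Q},
$(\nabla_{\bs v_j}H_{ik})(x)=0$. Hence
\[
(\nabla_{\bs v_j}G)(x)
=\sum_{k\in S}x_k\sum_{i\ne k}y_i^{\{k\}}(\bs v_j)\,u_i(x)+O(\delta),
\]
with a constant which depends only on the rates $r$. The term $k=j$
vanishes because $x_j=0$. For $k\ne j$, the inner sum equals $-u_j(x)$ by
\eqref{eq:dual}. As $\sum_{k\ne j}x_k=1$, the right-hand side is
$-u_j(x)+O(\delta)$. It remains to take $\delta$ small.
\end{proof}

\begin{proposition}
\label{prop:exist}
Let $x^N\in\Sigma_N$ converge to $x$. The sequence $\bb P^N_{x^N}$ is
tight, and each of its limit points is a solution starting at $x$.
\end{proposition}

\begin{proof}
Write $\bb E^N$ for the expectation under $\bb P^N_{x^N}$. Since $\Sigma$
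is compact, Aldous' criterion (\cite{A78}, \cite[Theorem 16.11]{Kal})
gives tightness provided that $X_{\tau_N+\delta_N}-X_{\tau_N}\to0$ in
$\bb P^N_{x^N}$-probability, for all uniformly bounded stopping times
$\tau_N$ and all positive constants $\delta_N\to0$.

Let $F\in\mc D_S$. By Lemma \ref{lem:gen} with $G=0$, the constant
$K_F:=\sup_N\max_{\Sigma_N}|\mc L_NF|$ is finite. So is $K_{F^2}$,
because $\mc D_S$ is an algebra. The identity
$(p-q)^2=(p^2-q^2)-2q(p-q)$ and Dynkin's formula yield
\[
\bb E^N\Big[\big(F(X_{\tau_N+\delta_N})-F(X_{\tau_N})\big)^2\Big]
\le\delta_N\,\big(K_{F^2}+2\,\|F\|_\infty K_F\big)\longrightarrow0 .
\]
By Corollary \ref{cor:dense}, each coordinate function is a uniform limit
of such functions $F$. Thus Aldous' condition holds.

Let $\bb P$ be a limit point. The jumps of the chain have size
$\sqrt2/N$, so $\bb P$ is concentrated on continuous paths
\cite[Theorem 3.10.2]{EK}, and it starts at $x$. Fix $F\in\mc D_S$, times
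$0\le s_1\le\dots\le s_k\le s<t$, and a continuous function
$\Phi\colon\Sigma^k\to[-1,1]$. Let
\[
Z:=\Phi(X_{s_1},\dots,X_{s_k})
\Big\{F(X_t)-F(X_s)-\int_s^t(\mf LF)(X_{s'})\,ds'\Big\}.
\]
This functional is bounded, and continuous at every continuous path.
Hence $\bb E^N[Z]\to\bb E[Z]$ along the subsequence which defines
$\bb P$. For $G\in C^2(\Sigma)$, Dynkin's formula for $F+G/N$ gives
\[
\big|\bb E^N[Z]\big|\le\frac{2\,\|G\|_\infty}{N}
+(t-s)\max_{\Sigma_N}\big|\mc L_N(F+G/N)-\mf LF\big| .
\]
Take $G$ from Lemma \ref{lem:corrector} with $u_j=\Delta_jF$. By Lemma
\ref{lem:gen}, $|\bb E[Z]|\le\epsilon\,(t-s)\sum_i\|d_i\|_\infty$. Since
$\epsilon$ is arbitrary, $\bb E[Z]=0$, and \eqref{eq:mp} is a
$\bb P$-martingale.
\end{proof}

\subsection*{Uniqueness}

Inside a face, a solution obeys a stochastic differential equation with
additive noise and smooth drift. When it leaves the open face, its
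support has become smaller.

\begin{proposition}
\label{prop:unique}
For each $x\in\Sigma$, at most one solution starts at $x$.
\end{proposition}

\begin{proof}
We argue by induction on the cardinality of $B=\ms B(x)$. Let $\bb P$ be
a solution starting at $x$. By Proposition \ref{prop:stay}, the path
almost surely stays in $\Sigma_B$. If $|B|=1$, it is constant. Assume
that $|B|\ge2$. For $n$ such that $1/n<\min_{i\in B}x_i$, let
\[
\tau_n:=\inf\big\{t\ge0:\min_{i\in B}X_t(i)\le1/n\big\},\qquad
\sigma:=\inf\big\{t\ge0:\min_{i\in B}X_t(i)=0\big\}.
\]
By continuity of the paths, $\tau_n\uparrow\sigma$, and $\tau_n>0$ almost
surely.

\smallskip\noindent\emph{Step 1: the law up to time $\sigma$.}
By \eqref{eq:LB},
\[
\mf L^B=\nabla_{\bs b^B}+\frac12\sum_{i,j\in S}c_{ij}\,\partial_i\partial_j,
\qquad\text{where}\quad
\bs b^B(z):=b\sum_{i\in B}\frac{m_i}{z_i}\,\bs v^B_i
\]
and $c$ is a constant symmetric matrix. Since the path avoids $U_B$,
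\eqref{eq:mpB} holds. Apply it to functions of $\mc C_B$ which agree with
$z_i$, or with $z_iz_j$, on a neighborhood of
$\{z:\min_{l\in B}z_l\ge1/n\}$, and stop at $\tau_n$. We find that
\[
M_t:=X_{t\wedge\tau_n}-x-\int_0^{t\wedge\tau_n}\bs b^B(X_s)\,ds
\]
is a continuous martingale with covariation matrix $(t\wedge\tau_n)\,c$.
In particular, $c$ is nonnegative definite. On a product space, let $W'$
be a Brownian motion with covariance $c$, independent of $X$. By L\'evy's
characterization, $W_t:=M_t+W'_t-W'_{t\wedge\tau_n}$ is again a Brownian
motion with covariance $c$.

Let $\bs b^B_n$ be the globally Lipschitz vector field obtained from
$\bs b^B$ by replacing each denominator $z_i$ by $\max\{z_i,1/n\}$. The
equation
\[
Y_t=x+\int_0^t\bs b^B_n(Y_s)\,ds+W_t
\]
has, path by path, a unique solution, which is a continuous function of
$W$. The process $X$ satisfies the same equation up to time $\tau_n$, so
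$X=Y$ up to that time by Gronwall's inequality. Thus
$X_{\cdot\wedge\tau_n}$ is the process $Y$ stopped when
$\min_{i\in B}Y_t(i)$ first reaches $1/n$, and its law does not depend on
$\bb P$. Letting $n\to\infty$, neither does the law of
$X_{\cdot\wedge\sigma}$.

\smallskip\noindent\emph{Step 2: the law after time $\sigma$.}
Let $\widetilde{\bb P}$ be a second solution starting at $x$. By Step 1,
$\bb P=\widetilde{\bb P}$ on $\ms F_\sigma$. Almost surely on
$\{\sigma<\infty\}$, we have $\ms B(X_\sigma)\subsetneq B$. By Lemma
\ref{lem:restart} and the induction hypothesis,
$\bb P^\sigma_\omega=\widetilde{\bb P}^\sigma_\omega$ for all
$\omega\in\{\sigma<\infty\}$ outside a set of $\ms F_\sigma$ which is
null for both measures. The stopped path has the same law under the two
measures, and its continuation has the same conditional law. Hence
$\bb P=\widetilde{\bb P}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
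Every $x\in\Sigma$ is the limit of some sequence $x^N\in\Sigma_N$. So
Proposition \ref{prop:exist} provides a solution $\bb P_x$ starting at
$x$, and by Proposition \ref{prop:unique} it is the only one. For any
such sequence, the laws $\bb P^N_{x^N}$ are tight and have $\bb P_x$ as
their only limit point. They therefore converge to $\bb P_x$.
\end{proof}

\begin{remark}
The hypothesis $b\ge1$ was used only in \eqref{eq:psi}, where it says
that $s^{1+b}$ has a bounded second derivative near $0$. This is why the
critical case needs no separate treatment.
\end{remark}

\end{document}
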